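# Elastic collisions and asymptotically conserved charges in quasi-integrable KdV models: a classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** The towers of anomalous charges of the two-parameter deformed KdV equation are asymptotically conserved on collisions that are symmetric under a space-time reflection. Among the non-integrable models of this family, such a collision was known only for the modified regularized long-wave (mRLW) equation, $\epsilon_1=\epsilon_2=1$. We determine when it exists. Let $\epsilon_1>0$, $-8/5\le\epsilon_2\le4$ and $\epsilon_2\neq0$, and take any speeds $c_1>c_2>1$ for which the slow soliton has no growing mode. Then an exponentially localized elastic two-soliton solution exists if and only if the model is mRLW or $\epsilon_2=-4c_1c_2/(c_1^2+c_2^2)$. The second case is a new family of exact solutions, on which all the towers are asymptotically conserved. The condition on growing modes is proved for small slow solitons and is not needed for close speeds. It follows unconditionally that mRLW is the only model with $\epsilon_1>0$ and $\epsilon_2\ne0,-2$ in which all such collisions are elastic.

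## 1 Introduction

In an integrable model, solitons pass through each other unchanged, and infinitely many conserved charges account for this. Many non-integrable models behave almost the same way in simulations. Quasi-integrability [1] explains this by charges that vary while the solitons overlap and then recover their initial values.

For KdV, ter Braak, Ferreira and Zakrzewski [2] introduced a deformation with two parameters $\epsilon_1,\epsilon_2$. Blas, Ochoa and Suarez [3] constructed several further infinite towers of anomalous charges for it. Their anomaly densities are odd under a space-time reflection, so the charges are asymptotically conserved on any collision that is symmetric under that reflection.

This result is conditional, since one must know that a symmetric collision exists. The only known non-integrable example is the two-soliton solution of the mRLW equation [4]. A search with Hirota's ansatz in [2] produced no other. For the remaining parameters the evidence in [2, 3, 5] is numerical, and it suggests elastic scattering over a wide range.

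The closest rigorous results concern Hamiltonian equations. For $\epsilon_2=0$ and $\epsilon_1>0$ the model is the Benjamin–Bona–Mahony equation up to a change of variables, and its collisions are inelastic when one soliton is small [6] or the speeds are close [7]. For generalized KdV equations see [8]. Martel and Merle [9] excluded elastic collisions for quartic KdV in a range of speeds by comparing exponential tails, and Liu and Yang [10] recently covered all pairs of speeds. These proofs use conservation of mass and energy. For $\epsilon_2\neq0$ no conserved energy is known, and the solitons couple to a second, static branch of linear waves.

We classify the elastic two-soliton collisions for $\epsilon_2\ne0$. No ansatz and no symmetry are assumed. The theorem gives a new family of models and collisions to which the result of [3] applies, and it shows that, under the stated hypotheses, there are no others.

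The tail comparison goes back to [9]. The combination of a finite expansion, analytic continuation of a Laplace transform and a three-term recurrence also appears in [10]. The exponential weights are those of Pego and Weinstein [11]. Here resolvent bounds and a monodromy argument take the place of the energy estimates.

Section 2 presents the model, the exact solutions and the theorem. Sections 3–5 contain the proof. Section 6 returns to the anomalous charges, and section 7 discusses what remains open. Two appendices contain spectral estimates.

## 2 The deformed KdV model and its elastic collisions

The model is
$$u_t+u_x+\Big[\tfrac{\alpha}{2}u^2+\epsilon_2\tfrac{\alpha}{4}w_xv_t+u_{xx}-\epsilon_1(u_{xt}+u_{xx})\Big]_x=0,\qquad u=w_t=v_x .$$
As in [2, 3], put $(u,w_x,v_t)=-\frac8\alpha(q_{xt},q_{xx},q_{tt})$ and work with
$$\mathcal Lq=\mathcal N(q,q),\tag{2.1}$$
where
$$\mathcal L=\partial_t^2+\partial_x\partial_t+(1-\epsilon_1)\partial_x^3\partial_t-\epsilon_1\partial_x^2\partial_t^2,\qquad \mathcal N(f,g)=4f_{xt}g_{xt}+\epsilon_2(f_{xx}g_{tt}+f_{tt}g_{xx}).$$
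Throughout, $\epsilon_1>0$ and $\epsilon_2\ne0,-2$, and we set
$$\theta=\frac{\epsilon_2}{2(2+\epsilon_2)}.$$
Equation (2.1) is invariant under adding affine functions to $q$. It is also invariant under the reflection $\mathcal P$ of $(x,t)$ about any point. Bounds on functions of $(x,t)$ written with $O(\cdot)$ are meant to hold for all derivatives as well.

### 2.1 1-soliton solutions

For $0<k<\epsilon_1^{-1/2}$ there is the soliton [3]
$$Q=A\log\big(1+e^{\Gamma}\big),\qquad \Gamma=k(x-ct)+\Gamma_0,\qquad c=1+\frac{k^2}{1-\epsilon_1k^2},\qquad A=\frac{3(c-1)}{(2+\epsilon_2)ck^2}.\tag{2.2}$$
The speed $c$ increases with $k$ and takes every value in $(1,\infty)$. The corresponding field is
$$u=\frac{6(c-1)}{\alpha(2+\epsilon_2)}\,\mathrm{sech}^2\frac\Gamma2.\tag{2.3}$$

### 2.2 Two families of 2-soliton solutions

Fix speeds $c_1>c_2>1$. We call a smooth solution $q$ on $\mathbb R^2$ an **elastic 2-soliton** if there are solitons $Q_j^\pm$ of speeds $c_j$ and some $\delta>0$ such that
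$$\nabla^2\big(q-Q_1^\pm-Q_2^\pm\big)=O\big(e^{-\delta(|x|+|t|)}\big)\qquad\text{for }\pm t\ge0 .\tag{2.4}$$
The phase shifts are arbitrary, and $\delta$ may be as small as one likes. The Hessian $\nabla^2q$ consists of the three fields $u,w_x,v_t$ that enter the model.

**The mRLW solution.** For $\epsilon_1=\epsilon_2=1$ one has [4]
$$q=\log\big(1+e^{\Gamma_1}+e^{\Gamma_2}+A_{12}e^{\Gamma_1+\Gamma_2}\big),$$
$$A_{12}=\frac{(k_1-k_2)^2(1+k_1k_2)(3-k_1^2+k_1k_2-k_2^2)}{(k_1+k_2)^2(1-k_1k_2)(3-k_1^2-k_1k_2-k_2^2)}.$$
Since $0<k_j<1$, we have $A_{12}>0$, and (2.4) holds.

**A solution without phase shift.** Each soliton satisfies $Q_{xt}=-cQ_{xx}$ and $Q_{tt}=c^2Q_{xx}$. Hence
$$\mathcal N(Q_1,Q_2)=\big[4c_1c_2+\epsilon_2(c_1^2+c_2^2)\big]\,Q_{1,xx}\,Q_{2,xx}.$$
The plain sum $q=Q_1+Q_2$ is therefore an exact solution, for every $\epsilon_1$, as soon as
$$\epsilon_2=-\frac{4c_1c_2}{c_1^2+c_2^2}.\tag{2.5}$$
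Every model with $-2<\epsilon_2<0$ has such solutions, at the speed ratio $c_1/c_2=(2+\sqrt{4-\epsilon_2^2})/|\epsilon_2|$. For example, the ratio is $2$ when $\epsilon_2=-8/5$.

### 2.3 The classification

We use two hypotheses.

**(A)** $\displaystyle -\frac{c_1(2c_1-c_2)}{(c_1-c_2)^2}\le\theta\le\frac{c_1}{3(c_1-1)}$.

**(S)** The linearization of (2.1) at the slow soliton has no solution $e^{\lambda t}\psi(x-c_2t)$ with $0\ne\psi\in L^2$ and $0<\mathrm{Re}\,\lambda<k_1(c_1-c_2)$.

**Theorem.** *Assume (A) and (S). An elastic 2-soliton with speeds $c_1>c_2>1$ exists if and only if $\epsilon_1=\epsilon_2=1$ or (2.5) holds.*

Section 2.2 proves existence, without either hypothesis. The hypotheses hold in the following situations.

- (A) holds for all speeds if $-2\le\theta\le1/3$, that is, if $-8/5\le\epsilon_2\le4$. For any $\epsilon_2$, it holds when $c_1$ is close enough to $1$.
- (S) holds for all $c_1$ if $c_2<\bar c$, where $\bar c=\bar c(\epsilon_1,\epsilon_2)>1$ (appendix B).
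- For any $c_2$ obeying the upper bound in (A), (S) holds when $c_1$ is close enough to $c_2$ (appendix B).

## 3 The linearized equation around a soliton

Fix a soliton (2.2) and put
$$z=e^\Gamma,\qquad D=z\partial_z,\qquad S=\frac z{(1+z)^2},\qquad h=\epsilon_1k^2,\qquad\sigma=1-\frac1c .$$
Both $h$ and $\sigma$ lie in $(0,1)$. Let $\mathcal L_Q=\mathcal L-2\mathcal N(Q,\cdot)$. We use $Q_{xx}=Ak^2S$ and $(1-\epsilon_1+\epsilon_1c)k^2=c-1$. With $\ell=\lambda/(k(c-1))$ and $\rho=\sigma\ell$, these give
$$\mathcal L_Q\big(e^{\lambda t}\psi(z)\big)=-c(c-1)k^2e^{\lambda t}L_\ell\psi,\qquad L_\ell=P(D)+12\,S\,R(D),\tag{3.1}$$
where
$$P(s)=(s-\rho)\,p(s),\qquad R(s)=s(s-\rho)+\theta\rho^2,$$
$$p(s)=s^3-h\ell s^2-s+\ell=(1-hs^2)\big(\ell-\Lambda(s)\big),\qquad\Lambda(s)=\frac{s(1-s^2)}{1-hs^2}.$$
The root $\rho$ of $P$ represents a static wave.

**Singular points.** The equation $L_\ell\psi=0$ is Fuchsian, with singular points $0,-1,\infty$. At $0$ and $\infty$ the solutions behave like $z^s$ with $P(s)=0$. At $z=-1$ the indicial polynomial is
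$$r(r-1)(r-2)(r-3)-12r(r-1)=(r+1)\,r\,(r-1)(r-6).$$
So the monodromy around $-1$ is unipotent, and near $-1$ every solution has the form
$$\psi=\frac{C}{1+z}+O\big(|\log(1+z)|^3\big).\tag{3.2}$$

**Location of the roots.** One can write
$$\Lambda(s)=\frac sh-\frac{1-h}h\,\frac s{1-hs^2}.$$
Thus $\Lambda$ is odd, and on $(0,h^{-1/2})$ it is strictly concave with $\Lambda(m)<m$. For $s=m+i\tau$ with $m$ in this interval,
$$\mathrm{Re}\,\frac{s}{1-hs^2}=\frac{m(1-hm^2-h\tau^2)}{|1-hs^2|^2}\le\frac{m}{1-hm^2+h\tau^2}.$$
It follows that
$$\mathrm{Re}\,\Lambda(m+i\tau)\ge\Lambda(m)+\frac{(1-h)m\tau^2}{1+h\tau^2}.\tag{3.3}$$

Define the convex sets
$$\Omega_+=\{(m,\ell):\ 0<m<h^{-1/2},\ \mathrm{Re}\,\ell<\Lambda(m)\},\qquad\Omega_-=-\Omega_+ .$$
By (3.3) and $\Lambda(m)<m$, the polynomial $P$ has no root on the line $\mathrm{Re}\,s=m$ when $(m,\ell)\in\Omega_\pm$. At $\ell=0$ its roots are $-1,0,0,1$. By continuity, exactly one root lies to the right of the line in $\Omega_+$, and exactly one lies to its left in $\Omega_-$.

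If $\mathrm{Re}\,\ell>0$, then $(m,\ell)\in\Omega_-$ for $-1\le m<0$, and no root is imaginary. So one root $s_-$ has $\mathrm{Re}\,s_-<-1$, and the other three have positive real parts.

Let $H_m$ be the space of $f$ such that $z^{-m}f$ and all its $D$-derivatives lie in $L^2(dz/z)$. For $(m,\ell)\in\Omega_-$ with $\mathrm{Re}\,\ell>0$, the count above shows that $L_\ell$ has the same kernel in $H_m$ as in $L^2$.

**Lemma 1.** *Let $3\theta\sigma\le1$ and $(m,\ell)\in\Omega_\pm$. Then $L_\ell$ is invertible on $H_m$ whenever its kernel there is trivial. For $(m,\mathrm{Re}\,\ell)$ in a compact subset of $\Omega_\pm$ and $|\mathrm{Im}\,\ell|$ large, it is invertible, and the inverse is bounded by a power of $|\ell|$ in each Sobolev norm. Along the holomorphic families used below, the inverse is meromorphic.*

The proof is in appendix A. Hypothesis (A) gives $3\theta\sigma\le1$ for both solitons. The next lemma makes a stability assumption on the fast soliton unnecessary.

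**Lemma 2.** *Let $\mathrm{Re}\,\ell>0$, $(m,\ell)\in\Omega_+$ and $(m',\ell)\in\Omega_-$. Then $L_\ell$ has trivial kernel in $H_m\cap H_{m'}$.*

*Proof.* Let $s_+$ be the root to the right of $\mathrm{Re}\,s=m$. An element $\psi$ of the kernel is $z^{s_+}$ times a holomorphic function near $0$, and $z^{s_-}$ times a holomorphic function near $\infty$. Continuation around $-1$ therefore multiplies it by $e^{\pm2\pi i(s_+-s_-)}$.

If $\psi\neq0$, unipotence forces this factor to be $1$. By (3.2), the function $(1+z)z^{-s_+}\psi$ is then entire. It tends to zero at infinity, because $\mathrm{Re}(s_+-s_-)>1$. Hence $\psi=0$. ∎

## 4 Expansion of an elastic solution in the soliton tails

Let $q$ be an elastic 2-soliton, and translate $x$ so that $Q_1^-$ has $\Gamma_0=0$. Put
$$\xi=k_1(x-c_1t),\qquad\eta=k_2(x-c_2t),\qquad\nu=k_2/k_1\in(0,1).$$
Let $\chi$ be smooth, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$.

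In each of two half-planes we shall write $q=Q+E+G$ modulo an affine function. Here $Q$ is the soliton that runs to infinity inside the half-plane, and $E$ is the tail of the other one. In both cases (2.4) gives $\nabla^2G=O(e^{-\delta(|\xi|+|\eta|)})$, after decreasing $\delta$. We choose the affine function so that $G$ obeys the same bound. Equation (2.1) becomes
$$\mathcal L_QG=F:=F_0+2\mathcal N(E,G)+\mathcal N(G,G),\qquad F_0=\mathcal N(E,E)-\mathcal L_QE.\tag{4.1}$$
Wherever $E$ is itself a soliton, $F_0=2\mathcal N(Q,E)$.

### 4.1 Decay along the slow soliton

In the half-plane $\xi\ge0$ take
$$Q=Q_2^-,\qquad E=\chi(\eta)Q_1^++(1-\chi(\eta))Q_1^-,$$
with affine functions subtracted from $Q_1^\pm$ so that they vanish at $\xi=+\infty$. Then $E=O(e^{-\xi})$ and $F_0=O(e^{-\xi-|\eta|})$.

Suppose that $G=O(e^{-\kappa\xi})$ in the Sobolev norms in $\eta$. Then $F=O(e^{-\min(1,2\kappa)\xi})$ in these norms. Multiply $G$ by $\chi(\xi-2)$, which changes the source only for bounded $\xi$. Take the Laplace transform $\int e^{-a\xi}(\cdot)\,d\xi$.

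In the variables of the slow soliton, $e^{a\xi}$ is a constant times $e^{\lambda t}z^{a/\nu}$, with $\lambda=-ak_1(c_1-c_2)$. So the transformed operator is $L_\ell$ on $H_m$, with
$$m=\mathrm{Re}\,a/\nu,\qquad\ell=a\Lambda(1/\nu).$$
For $-1<\mathrm{Re}\,a<0$, strict concavity of $\Lambda$ gives $(m,\ell)\in\Omega_-$. By (S) and Lemma 1, the inverse is holomorphic in this strip and polynomially bounded on closed substrips. The transform of the source decreases rapidly in $\mathrm{Im}\,a$. Shifting the contour improves $\kappa$ to any number below $\min(1,2\kappa)$.

By iteration, $G=O(e^{-\kappa\xi})$ for every $\kappa<1$. The reflected solution is also elastic, so the corresponding statement holds for $\xi\le0$. Thus $q_{\xi\eta}=O(e^{-\kappa|\xi|})$ in the whole plane. Interpolating with (2.4), for each $\kappa<1$ there is $\delta_\kappa>0$ such that
$$q_{\xi\eta}=O\big(e^{-\kappa|\xi|-\delta_\kappa|\eta|}\big).\tag{4.2}$$
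This is the only use of (S).

### 4.2 Expansion along the fast soliton

From now on $z=e^\xi$, and $h,\sigma,\Lambda$ refer to the fast soliton. In the half-plane $\eta\le0$ take
$$Q=Q_1^-,\qquad E=\chi(\xi)Q_2^-+(1-\chi(\xi))Q_2^+.$$
For $\eta\ll0$, $E=e^\eta E_1(\xi)+\dots$ is a power series in $e^\eta$. The coefficient $E_1$ equals a nonzero constant $C_\pm$ for $\pm\xi\ge1$. For $|\xi|\ge1$ we have $G_{\xi\eta}=q_{\xi\eta}$. Integrating (4.2) from infinity gives
$$G=O\big(e^{-\kappa|\xi|+\delta_\kappa\eta}\big)\qquad\text{for every }\kappa<1.\tag{4.3}$$

Let $\widehat G(b)=\int e^{-b\eta}\chi(-\eta-2)\,G\,d\eta$. Since $e^{b\eta}=e^{bk_2(c_1-c_2)t}z^{\nu b}$, equation (4.1) becomes
$$L(b)\widehat G=\widehat F,\qquad L(b)=z^{-\nu b}L_{b\Lambda(\nu)}z^{\nu b}.\tag{4.4}$$
Here $\widehat F$ is the transform of $F$, up to a constant factor and an entire term due to the cutoff. The operator $L(b)$ on $H_a$ corresponds to $L_\ell$ on $H_m$, with $m=a+\nu\,\mathrm{Re}\,b$ and $\ell=b\Lambda(\nu)$.

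Parametrize the dispersion curve by
$$b(s)=\frac{\Lambda(s)}{\Lambda(\nu)},\qquad a(s)=s-\nu b(s).$$
Let $\nu_*$ be the maximum point of $\Lambda$ on $(0,1)$, and let $\bar\nu=\max(\nu,\nu_*)$. On $(\bar\nu,1)$ the function $b(s)$ decreases, $a(s)$ increases, and $0<a(s)<1$. Also $b(\bar\nu)\ge1$ and $\nu b(\bar\nu)\le\bar\nu$.

Fix $\kappa\in(\bar\nu,1)$ and put $Y_a=H_a\cap H_{-\kappa}$. For $\mathrm{Re}\,b>0$ we use two kinds of weight.

- If $-\kappa\le a<-\nu\,\mathrm{Re}\,b$, then $-1<m<0$, so $(m,\ell)\in\Omega_-$. The weight $a=-\kappa$ qualifies for $\mathrm{Re}\,b$ up to slightly beyond $b(\bar\nu)$.
- If $a=a(s)$ with $\bar\nu<s<1$, and $\mathrm{Re}\,b<b(s)$, then $(m,\ell)\in\Omega_+$. Indeed, $(m,\mathrm{Re}\,\ell)$ lies between the interior point $(a(s),0)$ and the boundary point $(s,\Lambda(s))$.

We say that a function *expands to order $B$ in $Y_a$* if, for each $B'<B$, it equals a polynomial in $e^\eta$ plus a remainder $O(e^{B'\eta})$ in $Y_a$. The polynomial has coefficients in $Y_a$ and no constant term. Equivalently, its transform is meromorphic with values in $Y_a$ for $\mathrm{Re}\,b<B$, decreases rapidly in $\mathrm{Im}\,b$, and has at most simple poles, located at positive integers.

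**Lemma 3.** *There is $\delta_0>0$ such that, for every $s\in(\bar\nu,1)$, $G$ expands to order $b(s)$ and $F$ expands to order $b(s)+\delta_0$ in $Y_{a(s)}$.*

*Proof.* Choose $\delta_0\in(0,1)$ with $G=O(e^{\delta_0\eta})$ uniformly in $\xi$. By (4.3), $G$ expands to some positive order. Suppose that it expands to order $B$, and write $G=\Pi+r$ with $\Pi$ the polynomial part.

The term $F_0$ decays like $e^{-|\xi|}$ and expands to all orders. The term $\mathcal N(E,G)$ expands to order $B+1$. Finally,
$$\mathcal N(G,G)=\mathcal N(\Pi,\Pi)+\mathcal N(r,G+\Pi),\qquad G+\Pi=O(e^{\delta_0\eta}).$$
So $F$ expands to order $B+\delta_0$.

Now solve (4.4) by Lemma 1, once in $H_{a(s)}$ and once in $H_{-\kappa}$. Both solutions are meromorphic for $0<\mathrm{Re}\,b<\min(B+\delta_0,b(s))$. They agree with $\widehat G$ for small $\mathrm{Re}\,b$, so they agree throughout. This continues $\widehat G$ with values in $Y_{a(s)}$, and with rapid decrease in $\mathrm{Im}\,b$.

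If $\widehat G$ had a pole of higher order than $\widehat F$ at some point, its leading Laurent coefficient would contradict Lemma 2. So $G$ expands to order $\min(B+\delta_0,b(s))$. Finitely many steps prove the lemma. ∎

### 4.3 The first interaction term

Let $\nu'$ be the second solution of $\Lambda(s)=\Lambda(\nu)$ in $(0,1)$, with $\nu'=\nu$ when $\nu=\nu_*$.

**Lemma 4.** *For some $a_1>\nu'-\nu$, the function $\widehat G$ continues meromorphically to a neighbourhood of $b=1$, with values in $Y_{a_1}$ and at most a simple pole there.*

*Proof.* **Case $\nu>\nu_*$.** Here $\nu'<\nu$. Take $a_1\in(\nu'-\nu,0)$, so that $(a_1+\nu,\Lambda(\nu))\in\Omega_+$. By Lemma 3 with $s$ near $\nu$, $\widehat F$ is meromorphic past $b=1$ in $Y_{a(s)}\subset Y_{a_1}$. Solve (4.4) in $H_{a_1}$ and in $H_{-\kappa}$, and apply Lemma 2 as before.

**Case $\nu\le\nu_*$.** The unwanted wave $z^{\nu'}$ is now no larger than the tail $z^\nu$ as $z\to0$, apart from a logarithm when $\nu'=\nu$. We remove it by continuation along the dispersion curve. Write (4.4) as
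$$P_b(D+\nu b)\,\widehat G=W(b):=\widehat F-12\,S\,R_b(D+\nu b)\,\widehat G,$$
where $P_b,R_b$ are $P,R$ at $\ell=b\Lambda(\nu)$.

Let $s_1\in(0,1)$, and let $s_1'\ge\nu_*$ satisfy $b(s_1')=b(s_1)$. Apply Lemma 3 with $s$ slightly above $s_1'$. It shows that $\widehat F$ is meromorphic past $b(s_1)$ with values in some $Y_a$, where $a>a(s_1')$.

Solving (4.4) with a weight slightly below $-\nu b(s_1)$, which lies in $\Omega_-$, continues $\widehat G$ past $b(s_1)$ as well. Multiplication by $S$ changes the weight by any amount up to $1$, and $1-\nu b(s_1)>a(s_1')$. Hence $W$ is meromorphic near $b(s_1)$ with values in some $Y_{a_1}$, where
$$a_1>a(s_1')\ge a(s_1)>-\kappa .$$

It follows that
$$\mathcal H(s)=\int_{\mathbb R}e^{-a(s)\xi}\,W(b(s),\xi)\,d\xi$$
is meromorphic in a neighbourhood of the interval $(0,1)$. For small $s>0$, (4.3) allows integration by parts, which gives
$$\mathcal H(s)=P_{b(s)}(s)\int_{\mathbb R}e^{-a(s)\xi}\,\widehat G(b(s),\xi)\,d\xi=0 .$$
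So $\mathcal H\equiv0$.

Now take $s_1=\nu'$, which gives a weight $a_1>\nu'-\nu$. Let $b=b(s)<1$, with $s>\nu'$ close to $\nu'$. By Lemma 3, $\widehat G(b)\in H_a$ for $a$ slightly below $a(s)$.

The Laplace transform of $\widehat G$ in $\xi$ is that of $W$ divided by $P_b(a+\nu b)$. Between that weight and $a_1$, the only zero of the denominator is the simple zero $a(s)$. The numerator vanishes there, since $\mathcal H(s)=0$. Therefore
$$\widehat G=P_b(D+\nu b)^{-1}W(b),$$
with the inverse taken in $H_{a_1}$.

At $b=1$ all roots of $P_b$ lie to the left of $a_1+\nu$. So the right side is meromorphic near $b=1$, and $L(1)$ has no kernel in $H_{a_1}$. The second fact makes the pole at most simple. ∎

Let $\varphi=-\mathrm{Res}_{b=1}\widehat G\in Y_{a_1}$. By Lemma 3, $G=O(e^{B\eta})$ for every $B<1$. Hence the only term of $F$ that contributes to the residue at $b=1$ is $-\mathcal L_Q(e^\eta E_1)$. Taking residues in (4.4), we find that
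$$\psi=z^\nu(E_1+\varphi)\qquad\text{solves}\qquad L_\ell\psi=0,\quad\ell=\Lambda(\nu).\tag{4.5}$$

## 5 The recurrence relation and the two elastic cases

At $\ell=\Lambda(\nu)$ the roots of $P$ are $\nu,\nu',\rho$ and $s_-<-1$. They satisfy
$$\rho=\nu\Big(1-\frac{c_2}{c_1}\Big),\qquad 0<\rho<\ell<\min(\nu,\nu').$$
The coefficients of $p$ give $\nu+\nu'+s_-=h\ell>0$ and $\nu\nu'+s_-(\nu+\nu')=-1$. So $\nu+\nu'>1$, and
$$|s_-|-1=\frac{(1-\nu)(1-\nu')}{\nu+\nu'}\in(0,1-\nu).$$
In particular
$$1<\nu-s_-<2 .\tag{5.1}$$

Consider a Frobenius series $\sum_{n\ge0}(-1)^ng_nz^{s_n}$, where $s_n=s_0\pm n$ and $P(s_0)=0$. Since $1/S=z+2+z^{-1}$, it solves $L_\ell\psi=0$ exactly when
$$d_{n+1}-2d_n+d_{n-1}=12R(s_n)g_n,\qquad d_n=P(s_n)g_n,\qquad d_{-1}=d_0=0.\tag{5.2}$$
Let $\psi^0_\nu$ be the series at $0$ with exponent $\nu$. Let $\psi^\infty_\nu$ and $\psi^\infty_-$ be the series at $\infty$ with exponents $\nu$ and $s_-$. All three are normalized by $g_0=1$, and by (5.1) no resonance obstructs them.

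Near $z=0$, the solution $\psi-C_-\psi^0_\nu$ lies in $H_m$ for some $m>\nu'$. So $\psi$ is a multiple of $\psi^0_\nu$.

Near $z=\infty$, the solution $\psi-C_+\psi^\infty_\nu$ lies in $H_{\nu-\kappa}$, and $\nu-\kappa<0$. So
$$\psi=C_+\psi^\infty_\nu+C'\psi^\infty_-,\qquad C_+\neq0.\tag{5.3}$$

**The coefficient $C'$ vanishes.** For $\psi_-^\infty$ we have $s_n=s_--n<-1$, and $P(s_n)>0$ for $n\ge1$. The lower bound in (A), together with $\rho<1-c_2/c_1$, gives
$$R(s_n)>1+\rho+\theta\rho^2\ge0 .$$
By (5.2), the $d_n$ are positive and increasing for $n\geq1$. Moreover $12R(s_n)/P(s_n)\sim12/n^2$.

Compare with $e_n=n^{7/2}$, whose second difference is asymptotic to $\frac{35}{4}n^{-2}e_n$. The quantity $J_n=d_{n+1}e_n-d_ne_{n+1}$ satisfies
$$J_n-J_{n-1}\ge3n^{-2}d_ne_n\ge3d_1n^{3/2}$$
for large $n$. So $J_n$ is eventually positive, and $d_n/e_n$ is eventually increasing. Hence $g_n\ge\mathrm{const}\cdot n^{-1/2}$, and
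$$\sum_ng_n|z|^{-n}\ge\mathrm{const}\cdot(|z|-1)^{-1/2}\qquad\text{as }|z|\downarrow1.\tag{5.4}$$

The function $f=z^{-\nu}\psi$ is holomorphic at $0$, and so in $\mathbb C\setminus(-\infty,-1]$. By (5.3), its jump across the cut is
$$2iC'\sin\big(\pi(s_--\nu)\big)\,|z|^{s_--\nu}\sum_ng_n|z|^{-n}.$$
The sine is nonzero by (5.1). By (3.2), the jump is $O(|\log(|z|-1)|^3)$ near $-1$. In view of (5.4), this forces $C'=0$.

**The interaction term is rational.** Now $f$ is single-valued, holomorphic at $0$ and $\infty$, and has at most a simple pole at $-1$. Therefore
$$\psi=z^\nu\Big(g_0-\frac{g\,z}{1+z}\Big)=z^\nu\Big(g_0+g\sum_{n\ge1}(-z)^n\Big)$$
for constants $g_0$ and $g$, not both zero.

*If $g=0$*, then $z^\nu$ is a solution, so $R(\nu)=0$. Inserting $\rho=\nu(1-c_2/c_1)$ gives $c_1c_2+\theta(c_1-c_2)^2=0$. This is (2.5).

*If $g\ne0$*, then (5.2) with $n\ge2$ gives $P(s+1)-2P(s)+P(s-1)=12R(s)$ for infinitely many $s$, and hence identically. This identity reads
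$$12s^2-6(\rho+h\ell)s+2\rho h\ell=12s^2-12\rho s+12\theta\rho^2 .$$
So $h=\sigma$ and $\theta=1/6$. Since $\sigma=k_1^2/(1+(1-\epsilon_1)k_1^2)$, the first equality is $(\epsilon_1-1)(1-h)=0$, that is, $\epsilon_1=1$. The second is $\epsilon_2=1$.

This completes the proof of the theorem. ∎

## 6 Consequences for the anomalous charges

**A new quasi-integrable sector.** Under (2.5), write the solution, modulo an affine function, as $q=\sum_jA_j\log\cosh(\Gamma_j/2)$. It is even about the point $(x_\Delta,t_\Delta)$ where $\Gamma_1=\Gamma_2=0$.

The charge densities of the towers in [2, 3], local and non-local, are then even under $\mathcal P$. So every one of these charges takes the same value at the times $t_\Delta+t$ and $t_\Delta-t$. The charges are not constant. For $\alpha>0$ and $n\ge2$, the moment $\int(u_1+u_2)^n\,dx$ exceeds its asymptotic value at every finite time.

This gives an analytical proof of asymptotic conservation for a family of collisions in every model with $\epsilon_1>0$ and $-2<\epsilon_2<0$.

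**The range of the parity argument.** Suppose that $q$ obeys (2.4) for $t\le0$, and that $u,w_x,v_t$ are even about a point with $t_\Delta=0$, as the argument of [3] requires. Then (2.4) also holds for $t\ge0$. Under (A) and (S), such a solution therefore exists exactly for mRLW and in the case (2.5).

**Conserved moments without radiation.** Suppose that $q$ obeys (2.4) for $t\le0$. Suppose that for $t\ge0$ it obeys the same bound with any finite number of solitons (2.2) of distinct speeds.

By (2.3), the limits of $\int u^n\,dx$ at $t=\pm\infty$ are a common nonzero constant times $\sum_j(c_j-1)^n/k_j$, summed over the solitons present. If these limits agree for all $n\ge3$, a Vandermonde determinant shows that the outgoing speeds are $c_1$ and $c_2$. The collision is then elastic, and the theorem applies.

**Unconditional statements.** Combining the theorem with section 2.3 gives the following, for $\epsilon_1>0$ and $(\epsilon_1,\epsilon_2)\ne(1,1)$.

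1. For every $\epsilon_2\neq0,-2$, there is no elastic 2-soliton when $c_1$ is close enough to $1$.
2. Let $-8/5\le\epsilon_2\le4$ and $c_2<\bar c$. If $\epsilon_2>0$, no faster soliton collides elastically with this one. If $\epsilon_2<0$, exactly one speed $c_1$ gives an elastic collision.
3. In the same range of $\epsilon_2$, with $\epsilon_2\ne0$ and any $c_2$, there is no elastic 2-soliton when $c_1$ is close enough to $c_2$.

The simulations shown in [3] use $\epsilon_1=1.2$ and $\epsilon_2=0.9$. For these values and any two speeds above $1$, either the slow soliton is linearly unstable or no elastic 2-soliton exists.

## 7 Discussion and conclusions

The parity argument makes infinitely many charges asymptotically conserved, but only on symmetric collisions. We have found when a symmetric two-soliton collision without radiation exists. Under (A) and (S), it exists for all speeds in mRLW, for one speed ratio when $-2<\epsilon_2<0$, and in no other case. The elasticity seen numerically for other parameters can then only be approximate. The theorem gives no bound on the size of the defect, which may be very small.

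The result has the following limits.

- We have not proved (S) for all speeds. If it fails, the slow soliton is itself linearly unstable.
- For $\epsilon_2$ outside $[-8/5,4]$, hypothesis (A) excludes some speeds. We have not treated $\epsilon_1\le0$.
- Elasticity is understood in the exponentially localized sense (2.4), which includes the field $w_x$. Slower convergence, and collisions that leave a static profile in $w_x$, are not classified.
- We do not prove uniqueness of the solution in the two elastic cases, and we do not treat three or more solitons.

## A Proof of Lemma 1

On $z^mL^2(dz/z)$, the operator $D$ is the Fourier multiplier $s=m+i\tau$. In $\Omega_\pm$ the operator $P(D)$ is invertible, and
$$L_\ell=(1+K)P(D),\qquad K=12\,S\,(R/P)(D).$$
The operator $K$ is compact, because $S$ and $R/P$ are bounded and vanish at infinity. By the Fredholm alternative and the analytic Fredholm theorem, it suffices to bound $(1+K)^{-1}$ for large $|\mathrm{Im}\,\ell|$. Higher Sobolev norms then follow from the differential equation, with polynomial loss in $\ell$.

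As $|\mathrm{Im}\,\ell|\to\infty$, the roots of $p$ are $\pm h^{-1/2}+O(1/\ell)$ and $h\ell+O(1/\ell)$. These roots, the root $\sigma\ell$ and the origin all stay at a positive distance from the line $\mathrm{Re}\,s=m$. Uniformly on that line, $s/p\to0$ and
$$\frac{\theta\rho^2}{P}=\frac{\theta\sigma s^2}{hs^2-1}\Big(\frac1{s-\sigma\ell}-\frac1s\Big)\Big(\frac1{s-h\ell}-\frac1s\Big)(1+o(1)).$$
A product of two such fractions tends to zero uniformly when their poles move apart. Hence, in operator norm,
$$K=K_0+K_1+o(1),\qquad K_0=12\theta\sigma S\,(hD^2-1)^{-1}.$$
Here $K_1=12\theta S(D-\rho)^{-2}$ if $\sigma=h$, and $K_1=0$ otherwise.

The kernel of $1+K_0$ corresponds to solutions of $(1-hD^2-12\theta\sigma S)\phi=0$ in $H_m$. Since $|m|<h^{-1/2}$, such a solution lies in $L^2$. It vanishes because $12\theta\sigma S\le1$. So $1+K_0$ is invertible.

The operator $K_1$ is the conjugate, by the unitary $z^{i\,\mathrm{Im}\rho}$, of the same operator with $\rho$ replaced by $r=\mathrm{Re}\,\rho$. Every nonzero solution of $(D-r)^2\phi+12\theta S\phi=0$ is at least of size $z^r$ at both ends. Since $r\neq m$, none lies in $H_m$. So $1+K_1$ is invertible, uniformly in $\mathrm{Im}\,\rho$.

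Finally, $K_1^*\to0$ strongly and $K_0$ is compact, so $K_0K_1\to0$ in norm. Therefore $1+K=(1+K_0)(1+K_1)+o(1)$ has a bounded inverse. All the estimates are uniform on compact sets of $(m,\mathrm{Re}\,\ell)$. ∎

## B Verification of hypothesis (S)

**Close speeds.** Apply Lemma 1 to the slow soliton with $m=-1/2$. The strip $0\le\mathrm{Re}\,\ell\le1$ lies in $\Omega_-$, so it contains only finitely many eigenvalues. Hence there is $\lambda_0>0$ such that none has $0<\mathrm{Re}\,\lambda<\lambda_0$. This gives (S) when $k_1(c_1-c_2)\le\lambda_0$.

**Small solitons.** We show that for small $k$ there is no eigenvalue with $\mathrm{Re}\,\ell>0$. The argument uses the KdV limit, as in [13]. Suppose that such eigenvalues exist along a sequence $k\to0$. Then $h,\sigma\to0$ and $\sigma/h\to1/\epsilon_1$. After passing to a subsequence there are two cases.

*Case $|\ell|\to\infty$.* Fix $M\ge1$ with $M^2>48|\theta|$, and let $s=m+i\tau$ with $-M\le m\le-1$. For small $h$ we have $|1-hs^2|\ge\frac12(1+h\tau^2)$. By (3.3), there is $T=T(M)$ such that, for $|\tau|\geq T$ and small $h$,
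$$\mathrm{Re}\big(\ell-\Lambda(s)\big)\ge\frac{|m|\tau^2}{2(1+h\tau^2)}.$$
For $|\tau|\le T$ we have $|p(s)|\sim|\ell|\to\infty$. So eventually $|p(s)|\ge\frac18|m||s|^2$ in the whole strip, and $s/p\to0$ uniformly there. In particular $\mathrm{Re}\,s_-<-M$, and the eigenfunction lies in $H_{-M}$.

On the line $m=-M$ use the identities
$$\frac RP=\frac{(1-\theta)s-\theta\rho}{p}+\frac{\theta s^2}{(s-\rho)p},\qquad\frac\rho p=\frac\sigma{1-hs^2}+\frac{\sigma\Lambda(s)}p .$$
Since $\sigma|\Lambda(s)|\le C|s|$ and $|s-\rho|\ge M$, they give $|R/P|\le8|\theta|/M^2+o(1)$. As $12S\le3$, we get $\|K\|<1$. This is a contradiction.

*Case $\ell$ bounded.* Take $m=-1/2$. Then $R/P\to s/(s^3-s+\ell)$ uniformly on the line, and locally uniformly for $\mathrm{Re}\,\ell>-1/4$. Up to invertible factors, the limit of $1+K$ is $\ell-D(1-D^2-12S)$. This is the linearization of KdV at the soliton of speed $1$.

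Pego and Weinstein [11] proved the following for this operator, in the space with weight $z^{a}$, $0<a<1/\sqrt3$. Its only spectrum in the closed right half-plane is the eigenvalue $0$, which has algebraic multiplicity two.

The operator version of Rouché's theorem [12] says that the total multiplicity inside a contour is unchanged by small holomorphic perturbations. So, for small $k$, the eigenvalues in any fixed bounded part of the closed right half-plane lie near $0$. Their total multiplicity there is two.

The point $\ell=0$ accounts for both. Indeed, differentiating the soliton $A\log(1+1/z)$ with respect to its speed gives a solution $t\psi_0+\psi_1$ of the linearized equation, with $\psi_0\neq0$ and $\psi_0,\psi_1\in H_{-1/2}$. This is a Jordan chain of length two. So no eigenvalue has $\mathrm{Re}\,\ell>0$, again a contradiction. ∎

## References

1. L. A. Ferreira and W. J. Zakrzewski, *JHEP* **05** (2011) 130.
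2. F. ter Braak, L. A. Ferreira and W. J. Zakrzewski, Quasi-integrability of deformations of the KdV equation, *Nucl. Phys.* **B939** (2019) 49, arXiv:1710.00918.
3. H. Blas, R. Ochoa and D. Suarez, Quasi-integrable KdV models, towers of infinite number of anomalous charges and soliton collisions, arXiv:2001.02471.
4. J. D. Gibbon, J. C. Eilbeck and R. K. Dodd, *J. Phys.* **A9** (1976) L127.
5. H. Blas, Asymptotically conserved charges and 2-kink collision in quasi-integrable potential KdV models, arXiv:2404.19147; Riccati-type pseudo-potential approach to quasi-integrability of deformed soliton theories, arXiv:2503.05890.
6. Y. Martel, F. Merle and T. Mizumachi, Description of the inelastic collision of two solitary waves for the BBM equation, arXiv:0803.4020.
7. Y. Martel and F. Merle, Inelastic interaction of nearly equal solitons for the BBM equation, arXiv:0911.0932.
8. C. Muñoz, On the inelastic 2-soliton collision for gKdV equations with general nonlinearity, arXiv:0903.1240.
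9. Y. Martel and F. Merle, On the nonexistence of pure multi-solitons for the quartic gKdV equation, *Int. Math. Res. Not.* (2015) 688, arXiv:1409.7876.
10. B. Liu and B. Yang, Nonexistence of pure 2-solitons for the quartic generalized Korteweg–de Vries equation, arXiv:2612.50125.
11. R. L. Pego and M. I. Weinstein, Asymptotic stability of solitary waves, *Commun. Math. Phys.* **164** (1994) 305.
12. I. C. Gohberg and E. I. Sigal, An operator generalization of the logarithmic residue theorem and the theorem of Rouché, *Math. USSR Sb.* **13** (1971) 603.
13. T. Mizumachi, R. L. Pego and J. R. Quintero, Asymptotic stability of solitary waves in the Benney–Luke model of water waves, arXiv:1202.0450.
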